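\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DT}{\mathbf{DT}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\seb}{SB}
\DeclareMathOperator*{\colim}{colim}

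\title{\textsc{A multiplicative Serre spectral sequence\\ for every map of motivic spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We attach to every morphism of motivic spaces a multiplicative, strongly convergent spectral sequence. It computes the motivic cohomology of the total space from that of the base with coefficients in complexes of sheaves. For fibrations with mixed Tate fiber one can use local systems as coefficients. This recovers Tanania's spectral sequence and provides it with products without his collinearity hypothesis. We then determine when the complexes can be replaced by their cohomology sheaves in a spectral sequence indexed by the integers. With finite coefficients this is always possible, and with integral coefficients it is equivalent to a linear form of Beilinson--Soul\'e vanishing. As an application, we compute higher differentials for $BPGL_n$ and for Severi--Brauer varieties.
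\end{abstract}

\section{Introduction}

In topology, every map has a Leray--Serre spectral sequence. It starts from the cohomology of the base with coefficients in certain sheaves, which are local systems when the map is a fibration, and its differentials are derivations. Most computations rest on the last property, since it reduces the differentials to their values on a few generators.

A spectral sequence starting from the motivic cohomology of the base has so far required strong assumptions. Extending the Gysin sequence of Smirnov and Vishik \cite{SV}, Tanania constructed one in \cite[Theorem 5.11]{Ta} for smooth coherent morphisms of bisimplicial schemes that are trivial over the $0$th component. The motive of the fiber has to be a direct sum of Tate objects $R(s)[t]$, with finitely many degrees $t$ in each weight $s$, and the monodromy has to be trivial. Products are obtained in \cite[Theorem 6.13]{Ta} if, moreover, the bidegrees $(t,s)$ lie on a line through the origin. These conditions leave out basic examples. The bidegrees of $GL_2$ are not collinear, the integral motive of $PGL_2$ is not a sum of Tate objects, and the map from the classifying space of the normalizer of a maximal torus to that of the Weyl group has non-trivial monodromy.

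In this paper we remove all these assumptions. To any morphism $\pi:X\to Y$ of motivic spaces and any commutative coefficient ring $R$ we attach a graded algebra $\F^*(\pi)$ of complexes of Nisnevich sheaves on $Y$. It consists of the derived indecomposables of the motivic cochains of $X$ over those of $Y$. We obtain a natural, multiplicative, strongly convergent spectral sequence
\begin{equation}\label{first}
E_1^{p,q,s}=H^{p,q-s}(Y;\F^s(\pi))\Longrightarrow H^{p,q}(X)
\end{equation}
(see Theorem \ref{main}). For locally trivial morphisms, which include all $\mathbb A^1$-fiber sequences over an $\mathbb A^1$-connected base, we give two further versions. If the fiber is mixed Tate, of any size and with any monodromy, the coefficients can be taken to be local systems (see Theorem \ref{tate}). This contains both results of Tanania quoted above, and shows that his Postnikov system is always multiplicative. If the fiber is arbitrary, the coefficients can be taken to be forms of birational motives (see Theorem \ref{bir}).

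The closest analogue of the topological statement would involve the cohomology sheaves $\HH^{t,s}=\HH^t(\F^s(\pi))$, and would have the form
\begin{equation}\label{second}
E_1^{p,q,n}=\bigoplus_{at+bs=n}H^{p-t,q-s}(Y;\HH^{t,s})\Longrightarrow H^{p,q}(X)
\end{equation}
for some integers $a$ and $b$. We determine exactly when there is such a spectral sequence, natural in $\pi$ (see Theorem \ref{class}). For $R=\Z/m$, with $m\geq2$ invertible in the base field, it exists if and only if $b>a>0$. For $R=\Z$ one needs in addition that $H^{p,q}(U;\Q)=0$ for all smooth $U$ whenever $q\geq 1$ and $a(p-1)+bq\leq 0$. This is a weak form of the Beilinson--Soul\'e conjecture, which we do not prove. So the integral version of (\ref{second}) remains conditional, but the condition is necessary as well as sufficient.

Several earlier constructions are close to ours. The homotopy Leray spectral sequence of Asok, D\'eglise and Nagel \cite{ADN} is multiplicative and applies to separated morphisms of schemes of finite type. It starts from Gersten cohomology with coefficients in homotopy modules, and it is of coniveau type even for the identity map, for which (\ref{first}) has a single column. Slice spectral sequences over a field were studied by Huber and Kahn \cite{HK}, and by Kahn and Levine \cite{KL} for Severi--Brauer varieties. Slices of Tate motives over a simplicial scheme are due to Voevodsky \cite{V2}. The weight filtration of a graded module is familiar from the theory of mixed Tate motives \cite{KM,Le}, and the use of Beilinson--Soul\'e vanishing to glue truncations across weights goes back to Levine \cite{Le}. Our contribution is to apply these ideas to the sheaf of cochains of an arbitrary morphism. Each filtration then has a universal property, from which products follow as they do for the slice tower \cite{GRSO,BH}.

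In \cite{Ta} the spectral sequence is applied to $BPGL_n$ and to Severi--Brauer varieties, and its first differential is computed. Using Voevodsky's theorem on symmetric powers \cite{V3}, we prove a motivic version of Kudo's transgression theorem \cite{Ku}. In characteristic zero, it gives two families of higher differentials modulo an odd prime in both examples (see Corollary \ref{pgl}).\\

\textbf{Outline.} Section 2 fixes notation. Sections 3 and 4 contain the general results on multiplicative filtrations and graded modules. In Section 5 we construct (\ref{first}), and Section 6 deals with locally trivial morphisms. In Section 7 we construct (\ref{second}) under a vanishing condition, and in Section 8 we prove that this condition is optimal. Section 9 is about transgressions.

\section{Notation}

The following notation is used in all sections.

\begin{center}
\begin{tabular}{c|l}
$k$ & perfect field\\
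$R$ & commutative ring\\
$U$ & smooth separated $k$-scheme of finite type\\
$X,Y,F$ & spaces, i.e. Nisnevich sheaves of $\infty$-groupoids on smooth $k$-schemes\\
$X_U$ & the pullback $X\times_YU$ along a map $U\to Y$\\
$D(R)$ & derived $\infty$-category of $R$\\
$\D(Y)$ & $D(R)$-valued Nisnevich sheaves on the category of all $U\to Y$\\
$\DM(U)$ & unbounded effective motives over $U$ with $R$-coefficients \cite{CD}\\
$\map$ & mapping complex\\
$H^{p,q}(-)$ & motivic cohomology with $R$-coefficients
\end{tabular}
\end{center}

We work with $\infty$-categories \cite{Lu}. Limits, colimits, direct images and tensor products are derived, and commutative means $E_\infty$. A smooth simplicial or bisimplicial scheme is regarded as a space through its realization. The category $\D(Y)$ carries its standard $t$-structure, indexed cohomologically. Equivalences, cohomology sheaves and tensor products in $\D(Y)$ can be computed on Nisnevich stalks.

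The objects $R(i)$ are compact in $\DM(U)$. By cancellation \cite[Section 5]{V2},
\begin{equation}\label{canc}
\Hom_{\DM(U)}(R(i),R(j)[p])\cong H^{p,j-i}(U).
\end{equation}
This group is zero for $j<i$. If $j=i$ and $U$ is connected, it is $R$ for $p=0$ and zero otherwise.

\section{Some general facts about multiplicative filtrations}

Let $\Gamma$ be either $\Z$ or the ordered group $\Z^2_{\rm lex}$, in which $(t,s)<(t',s')$ if $s<s'$, or if $s=s'$ and $t<t'$. Denote by $\epsilon$ its smallest positive element.

\begin{dfn}
Let $B$ be a commutative algebra in a symmetric monoidal category $\C$. A \emph{multiplicative filtration} of $B$ is a lax symmetric monoidal functor $\gamma\mapsto T_\gamma B$ from the ordered monoid $\Gamma\cup\{\infty\}$ to $\C$ with $T_\infty B=B$.
\end{dfn}

The next lemma abstracts the usual argument for the slice tower \cite[Section 13]{BH}. It needs no presentability, so it also applies to opposite categories.

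\begin{lem}\label{coref}
Let $(\C_\gamma)_{\gamma\in\Gamma}$ be an increasing family of full subcategories of $\C$ with $1\in\C_0$ and $\C_\gamma\otimes\C_\delta\subset\C_{\gamma+\delta}$. Suppose that each inclusion has a right adjoint $T_\gamma$. Then $\gamma\mapsto T_\gamma B$ is a multiplicative filtration, natural in the commutative algebra $B$.
\end{lem}
\begin{proof}
Put $\C_\infty=\C$. The pairs $(\gamma,M)$ with $M\in\C_\gamma$ form a full symmetric monoidal subcategory of $(\Gamma\cup\{\infty\})\times\C$. Since the family is increasing, its inclusion has the right adjoint $(\gamma,M)\mapsto(\gamma,T_\gamma M)$. This adjoint is lax symmetric monoidal by \cite[Corollary 7.3.2.7]{Lu}. Compose it with the lax symmetric monoidal functor $\gamma\mapsto(\gamma,B)$ and with the projection to $\C$.
\end{proof}

Now let $B=(B_q)_{q\geq0}$ be a graded commutative algebra in $D(R)$ with a multiplicative filtration. Put $T_{-\infty}B=0$ and, for $-\infty\leq\gamma<\delta\leq\infty$,
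$$H^{p,q}(\gamma,\delta]=H^p\big((T_\delta B/T_\gamma B)_q\big).$$

\begin{dfn}
The filtration is \emph{locally finite} if for each $(p,q)$ there is a finite set $S_{p,q}\subset\Gamma$ such that $H^{p,q}(\gamma,\delta]=0$ whenever the interval $(\gamma,\delta]$ misses $S_{p,q}$.
\end{dfn}

\begin{prop}\label{ss}
There are trigraded rings $E_r$, indexed by the positive elements of $\Gamma$, and differentials $d_r:E_r^{p,q,\gamma}\to E_r^{p+1,q,\gamma-r}$ such that
$$E_\epsilon^{p,q,\gamma}=H^{p,q}(\gamma-\epsilon,\gamma],\qquad E_{r+\epsilon}=H(E_r,d_r),\qquad d_r(xy)=d_r(x)y+(-1)^pxd_r(y)$$
for $x\in E_r^{p,q,\gamma}$. Suppose that the filtration is locally finite, and fix $(p,q)$. Then, as $r$ grows, the groups $E_r^{p,q,\gamma}$ change only by taking homology with respect to finitely many $d_r$. Their final values are the graded pieces of a finite filtration of $H^p(B_q)$, compatibly with products.
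\end{prop}

We call such a spectral sequence \emph{multiplicative} and \emph{strongly convergent}, and we call $\gamma$ the \emph{column}. For $\Gamma=\Z$ it is a spectral sequence in the ordinary sense.

\begin{proof}
By \cite[Proposition 1.3.4.25]{Lu}, the filtration is represented by a projectively cofibrant diagram $(P_\gamma)$ of graded complexes. The transition maps of such a diagram are injective. The diagram $(P_\gamma\otimes P_\delta)$ is again projectively cofibrant, and all diagrams are fibrant. So the product is represented by a chain map $P_\infty\otimes P_\infty\to P_\infty$ taking $P_\gamma\otimes P_\delta$ into $P_{\gamma+\delta}$. Put
$$Z_r^\gamma=\{x\in P_\gamma:dx\in P_{\gamma-r}\},\qquad E_r^\gamma=Z_r^\gamma/\big(Z_{r-\epsilon}^{\gamma-\epsilon}+dZ_{r-\epsilon}^{\gamma+r-\epsilon}\big).$$
As for any filtered complex, $d$ induces $d_r$, whose homology is $E_{r+\epsilon}$. The Leibniz rule for $d$ gives $Z_r^\gamma Z_r^\delta\subset Z_r^{\gamma+\delta}$ and shows that the denominators form an ideal. This gives the products, and shows that $d_r$ is a derivation.

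As a subquotient of $E_\epsilon^{p,q,\gamma}$, the group $E_r^{p,q,\gamma}$ is the image of $H^{p,q}(\gamma-r,\gamma]$ modulo the kernel of the map to $H^{p,q}(\gamma-\epsilon,\gamma+r-\epsilon]$. By the long exact sequences of triples, this image and this kernel are the same for $r$ and $r'$, where $r<r'\leq\infty$, unless $[r,r')$ meets $\gamma-S_{p+1,q}$ or $S_{p-1,q}-\gamma$. For $r'=\infty$ we get the graded pieces of the filtration of $H^p(B_q)$ by the images of $H^{p,q}(-\infty,\gamma]$. This filtration starts from $0$, ends with the whole group, and jumps only at $S_{p,q}$.
\end{proof}

\section{Graded modules}\label{mod}

Let $\D$ be a presentably symmetric monoidal stable category. Let $\A=(\A_q)_{q\geq0}$ be a graded commutative algebra in $\D$ with $\A_0=1$, and set $\A_q=0$ for $q<0$. Denote by $\M$ the category of non-negatively graded $\A$-modules. We call the grading the \emph{weight}. For $K\in\D$, let $K\langle s\rangle$ be the free module on $K$ placed in weight $s$, so that
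$$K\langle s\rangle_q=\A_{q-s}\otimes K,\qquad \map(K\langle s\rangle,M)=\map(K,M_s).$$
The projection onto weight zero is an algebra map $\A\to1$. We put
$$QM=1\otimes_\A M$$
and write $Q_sM$ for its component of weight $s$. The functor $Q$ is symmetric monoidal, preserves colimits, and takes $K\langle s\rangle$ to $K$ placed in weight $s$.

\begin{lem}\label{weight}
Every module $M$ has a natural filtration $0=W_{-1}M\to W_0M\to\cdots\to M$ such that
$$W_sM/W_{s-1}M\simeq(Q_sM)\langle s\rangle,\qquad (W_sM)_q\simeq M_q\quad\text{for }s\geq q.$$
In particular, $M=\colim W_sM$ and $Q$ is conservative. Moreover, the fiber of the canonical map $M_s\to Q_sM$ is a finite extension of the objects $\A_{s-i}\otimes Q_iM$ with $0\leq i<s$.
\end{lem}
\begin{proof}
Put $M^0=M$. Given a module $M^s$ that vanishes in weights less than $s$, let $K_s=(M^s)_s$ and let $M^{s+1}$ be the cone of $K_s\langle s\rangle\to M^s$. Since $\A_0=1$, this cone vanishes in weights at most $s$. Define $W_sM$ as the fiber of $M\to M^{s+1}$. It agrees with $M$ in weights at most $s$, and $W_sM/W_{s-1}M\simeq K_s\langle s\rangle$. Applying $Q$ to this exhaustive filtration gives $K_s\simeq Q_sM$. For the last assertion, note that the fiber in question is $(W_{s-1}M)_s$.
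\end{proof}

We also need truncations by degree. Let $\phi:\Z_{\geq0}\to\Z\cup\{\pm\infty\}$ be a function, where finite values are allowed only if $\D$ has a $t$-structure. We use the conventions $\D^{\leq\infty}=\D^{>-\infty}=\D$ and $\D^{\leq-\infty}=\D^{>\infty}=0$. Let $\M_\phi$ be the full subcategory of the modules $M$ with $Q_sM\in\D^{\leq\phi(s)}$ for all $s$.

\begin{prop}\label{trunc}
Every module $M$ fits into a triangle $M'\to M\to M''$ with $M'\in\M_\phi$ and $M''_s\in\D^{>\phi(s)}$ for all $s$. In any such triangle, $M'$ is the value at $M$ of a right adjoint $T_\phi$ to the inclusion of $\M_\phi$.
\end{prop}
\begin{proof}
Put $M^0=M$ and $K_s=\tau^{\leq\phi(s)}(M^s)_s$, and let $M^{s+1}$ be the cone of $K_s\langle s\rangle\to M^s$. Set $M''=\colim M^s$. The later steps do not affect weight $s$, so $M''_s=\tau^{>\phi(s)}(M^s)_s$. The fiber $M'$ of $M\to M''$ has an exhaustive filtration with quotients $K_s\langle s\rangle$. Hence $Q_sM'=K_s$, and $M'\in\M_\phi$.

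Now take any triangle as in the statement and any $P\in\M_\phi$. The space of maps $(Q_sP)\langle s\rangle\to M''$ is the space of maps $Q_sP\to M''_s$, which is contractible. By Lemma \ref{weight}, so is the space of maps $P\to M''$. Therefore $M'\to M$ induces an equivalence on spaces of maps from $P$.
\end{proof}

\begin{cor}\label{wmult}
If $\B$ is a commutative algebra in $\M$, then $s\mapsto W_s\B$ is a multiplicative filtration. The product on its graded pieces $(Q_s\B)\langle s\rangle$ is induced by the products of $\A$ and $Q\B$.
\end{cor}
\begin{proof}
By Proposition \ref{trunc}, $W_s=T_\phi$ for the function $\phi$ equal to $\infty$ up to $s$ and to $-\infty$ afterwards. The corresponding subcategory consists of the modules $M$ with $QM$ concentrated in weights at most $s$. Since $Q$ is symmetric monoidal, Lemma \ref{coref} applies.

The product of two graded pieces is a map $(Q_i\B\otimes Q_j\B)\langle i+j\rangle\to(Q_{i+j}\B)\langle i+j\rangle$. A map between free modules generated in the same weight is determined by its image under $Q$. This image is the product of $Q\B$, because $QW_s\B\to Q\B$ is the inclusion of the part of weight at most $s$.
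\end{proof}

\section{A Serre spectral sequence for an arbitrary morphism}

By (\ref{canc}), the automorphism spaces of the motives $R(q)$ over $k$ are discrete. The symmetry of $R(1)\otimes R(1)$ is the identity \cite[Lecture 15]{MVW}. Hence $q\mapsto R(q)$ is a symmetric monoidal functor on $\Z_{\geq 0}$. It follows that, for any space $Y$, the sheaves
$$\A_q:(U\to Y)\longmapsto R\Gamma(U,R(q))$$
form a graded commutative algebra $\A$ in $\D(Y)$, with $\A_0$ the constant sheaf $R$. For $K\in\D(Y)$ we put
$$H^{p,q}(Y;K)=H^pR\Gamma(Y,\A_q\otimes K).$$
If $K$ is a constant sheaf, this is motivic cohomology with coefficients in the usual sense.

\begin{dfn}
For a morphism of spaces $\pi:X\to Y$, let $\B=\pi_*\A$ be the commutative $\A$-algebra with $\B_q(U)=R\Gamma(X_U,R(q))$. The \emph{fiber complexes} and the \emph{fiber sheaves} of $\pi$ are
$$\F^s(\pi)=Q_s\B,\qquad \HH^{t,s}(\pi)=\HH^t(\F^s(\pi)).$$
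\end{dfn}

Both form graded algebras, since $Q$ is symmetric monoidal. The next proposition collects the rules for computing them.

\begin{prop}\label{rules}
The following hold.
\begin{enumerate}
\item[1)] The formation of $\F^*(\pi)$ commutes with every base change $g:Y'\to Y$.
\item[2)] The functor $X\mapsto\F^s(X\to Y)$ takes pushouts of spaces over $Y$ to pullbacks.
\item[3)] Suppose that $M(F)\simeq\bigoplus_iR(s_i)[t_i]$, with finitely many summands in each weight. Then $\F^s(Y\times F\to Y)\simeq\bigoplus_{s_i=s}R[-t_i]$.
\item[4)] If $Z$ is a finite CW complex, regarded as a constant sheaf, then $\F^*(Y\times Z\to Y)$ is the constant complex $C^*(Z;R)$ placed in weight zero.
\end{enumerate}
\end{prop}
\begin{proof}
The functor $g^*$ is restriction. It is symmetric monoidal, preserves colimits, and takes $\A$ and $\B$ to their analogues over $Y'$. This gives 1). Assertion 2) holds for $\B$, and $Q$ is exact. In the situation of 3), cancellation shows that the classes $M(F)\to R(s_i)[t_i]$ define an equivalence $\bigoplus_iR[-t_i]\langle s_i\rangle\to\B$. In the situation of 4) we have $\B\simeq C^*(Z;R)\langle0\rangle$.
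\end{proof}

\begin{thm}\label{main}
For every morphism of spaces $\pi:X\to Y$ there is a multiplicative, strongly convergent spectral sequence
$$E_1^{p,q,s}=H^{p,q-s}(Y;\F^s(\pi))\Longrightarrow H^{p,q}(X)$$
with differentials $d_r:E_r^{p,q,s}\to E_r^{p+1,q,s-r}$. It is natural in $\pi$ and concentrated in the columns $0\leq s\leq q$. The product on $E_1$ is induced by those of $\A$ and $\F^*(\pi)$.
\end{thm}
\begin{proof}
The functor $R\Gamma(Y,-)$ from $\A$-modules to graded complexes is exact and lax symmetric monoidal. It takes $\B$ to the motivic cochain algebra of $X$. Apply it to the filtration of Corollary \ref{wmult}. By Lemma \ref{weight}, in weight $q$ the resulting filtration is zero for $s<0$ and is the whole complex for $s\geq q$. So it is locally finite. Its graded pieces are $R\Gamma(Y,\A_{q-s}\otimes\F^s(\pi))$, and Proposition \ref{ss} gives the spectral sequence.

A commutative square from $\pi'$ to $\pi$ covering $g:Y'\to Y$ gives an algebra map $g^*\B\to\B'$. Since $g^*$ commutes with the construction in Lemma \ref{weight}, this map respects the filtrations. Naturality follows.
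\end{proof}

\begin{rem}
The fiber sheaves need not be locally constant. Let $R=\Z$ and let $\pi$ be smooth projective with geometrically connected fibers. Then $\F^0(\pi)=\Z$, and $\F^1(\pi)$ is the cone of $\Gm[-1]\to\pi_*\Gm[-1]$. So $\HH^{2,1}(\pi)$ is the sheaf associated to $U\mapsto\mathrm{Pic}(X_U)$.
\end{rem}

\section{The case of locally trivial morphisms}

\begin{dfn}
A morphism $\pi:X\to Y$ is \emph{locally trivial with fiber $F$} if every $U\to Y$ has a Nisnevich cover $U'\to U$ with $X_{U'}\simeq U'\times F$ over $U'$.
\end{dfn}

\begin{rem}\label{examples}
Every morphism to a pointed connected space is locally trivial, because the base point is locally surjective. In particular, an $\mathbb A^1$-fiber sequence over an $\mathbb A^1$-connected base becomes locally trivial on passing to $\mathbb A^1$-local models.

The morphisms of \cite[Theorem 5.11]{Ta} are also locally trivial. Indeed, write $X_i$ and $Y_i$ for the realizations of $X_{i,\bullet}$ and $Y_{i,\bullet}$. By coherence and triviality over $Y_{0,\bullet}$, each structure map $X_j\to X_i$ is isomorphic, over $Y_j\to Y_i$, to the product of $Y_j\to Y_i$ with $F$. So these squares are cartesian. By descent, $X\times_YY_0\simeq X_0\simeq Y_0\times F$, and $Y_0\to Y$ is locally surjective.
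\end{rem}

For the rest of this section, $\pi$ is locally trivial with fiber $F$. Let $J$ be the category of the maps $U\to Y$, with $U$ connected, over which $\pi$ is trivial. They form a covering sieve, so $Y=\colim_JU$ and $X=\colim_JX_U$.

Let $\Pi(Y)$ be the classifying space of $J$. A constant sheaf with value $Z$ has sections $Z$ on each connected $U$. Hence $\Pi$ is left adjoint to the constant sheaf functor, and does not depend on $\pi$. For a simplicial or bisimplicial scheme, $\Pi(Y)$ is obtained by replacing each term by its set of connected components. By a \emph{local system} we mean an object of $\lim_JD(R)=\mathrm{Fun}(\Pi(Y),D(R))$.

For any space $Z$, put $\DM(Z)=\lim_{U\to Z}\DM(U)$. By Nisnevich descent, this takes colimits of spaces to limits. In particular, $\DM(Y)=\lim_J\DM(U)$, and local systems define objects of $\DM(Y)$.

\begin{lem}\label{N}
There is a cocommutative coalgebra $N$ in $\DM(Y)$ whose restriction to each $U\in J$ is the pullback of $M(F)$, and such that $\map(N,R(*))$ is the motivic cochain algebra of $X$.
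\end{lem}
\begin{proof}
Write $F=\colim V_\alpha$ with $V_\alpha$ smooth. The pullback functor $\DM(U)\to\DM(U\times F)=\lim\DM(U\times V_\alpha)$ has the left adjoint $(P_\alpha)\mapsto\colim\mathrm{pr}_{\alpha\#}P_\alpha$. By smooth base change, this adjoint commutes with pullback in $U$. Hence these adjoints glue over $J$ to a left adjoint $\pi_\#$ of $\pi^*$ \cite[Corollary 4.7.4.18]{Lu}. Since $\pi^*$ is symmetric monoidal, $\pi_\#$ is oplax symmetric monoidal, and $N=\pi_\#R$ has the required properties.
\end{proof}

Let $\DT$, $\DT_{\leq s}$ and $\DT_{>s}$ be the full subcategories of $\DM(Y)$ of the objects whose restriction to every $U\in J$ lies in the localizing subcategory generated by the $R(i)$ with $i\geq0$, with $0\leq i\leq s$, and with $i>s$, respectively. We say that $F$ is \emph{mixed Tate} if $M(F)$ lies in the localizing subcategory generated by the $R(i)$. In that case $N\in\DT$. The next lemma extends the slice filtration of \cite[Section 5]{V2} to $\DT$.

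\begin{lem}\label{slices}
We have $\map(\DT_{>s},\DT_{\leq s})=0$, and every $P\in\DT$ fits into a functorial triangle $P_{>s}\to P\to P_{\leq s}$ with outer terms in $\DT_{>s}$ and $\DT_{\leq s}$. The fiber of $P_{\leq s}\to P_{\leq s-1}$ is $C_s(P)(s)$ for a unique local system $C_s(P)$.
\end{lem}
\begin{proof}
First work over one $U\in J$. By (\ref{canc}) and compactness, the two subcategories are orthogonal, and $C\mapsto C(s)$ is a fully faithful functor $D(R)\to\DM(U)$. The objects admitting a triangle as in the statement form a localizing subcategory containing all $R(i)$. The fiber of $P_{\leq s}\to P_{\leq s-1}$ commutes with colimits in $P$. It has the form $C(s)$ for $P=R(i)$, hence for all $P$. Pullbacks preserve both subcategories, so they commute with the truncations. We conclude by taking the limit over $J$.
\end{proof}

We write $C_s=C_s(N)$. It is a local system whose stalk is the untwisted $s$th slice of $M(F)$.

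\begin{thm}\label{tate}
Let $\pi:X\to Y$ be locally trivial with mixed Tate fiber $F$.
\begin{enumerate}
\item[1)] There is a multiplicative, strongly convergent spectral sequence, concentrated in $0\leq s\leq q$,
$$E_1^{p,q,s}=\Hom_{\DM(Y)}(C_s,R(q-s)[p])\Longrightarrow H^{p,q}(X).$$
The product on $E_1$ is induced by the maps $C_{i+j}\to C_i\otimes C_j$ given by the diagonal.
\item[2)] If all $C_s$ have perfect stalks, then $\F^s(\pi)$ is the dual local system $C_s^\vee$, and this spectral sequence is that of Theorem \ref{main}.
\item[3)] Suppose that $M(F)\simeq\bigoplus_{t,s}\bigoplus_{I_{t,s}}R(s)[t]$, where the sets $I_{t,s}$ are arbitrary and, for each $s$, only finitely many of them are non-empty. Let $L_{t,s}$ be the local system of free modules $H_t(C_s)$. Then there is a multiplicative, strongly convergent spectral sequence indexed by $\Z^2_{\rm lex}$,
$$E_\epsilon^{p,q,(t,s)}=\Hom_{\DM(Y)}(L_{t,s}(s)[t],R(q)[p])\Longrightarrow H^{p,q}(X).$$
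If $L_{t,s}$ is constant, the group on the left is $\prod_{I_{t,s}}H^{p-t,q-s}(Y)$.
\end{enumerate}
\end{thm}
\begin{proof}
1) The coalgebra $N$ is a commutative algebra in $\DT^{\rm op}$. We have $\DT_{\leq i}\otimes\DT_{\leq j}\subset\DT_{\leq i+j}$, and in the opposite category $P\mapsto P_{\leq s}$ is right adjoint to the inclusion. Apply Lemma \ref{coref}, and then the lax symmetric monoidal functor $\map(-,R(*))$. This makes $s\mapsto\map(N_{\leq s},R(*))$ a multiplicative filtration of the cochains of $X$. It is locally finite, because $N_{\leq s}=0$ for $s<0$ and $\map(N_{>s},R(q))=0$ for $s\geq q$. Proposition \ref{ss}, Lemma \ref{slices} and (\ref{canc}) give the spectral sequence. The product on its first page comes from the top slice of $N_{\leq i+j}\to N_{\leq i}\otimes N_{\leq j}$, as claimed.

2) The sheaf $U\mapsto\map(N_{\leq s}|_U,R(*))$ is an $\A$-module $\B^{(s)}$. It has a map to $\B$ that is an equivalence in weights at most $s$. Since $C_s$ has perfect stalks, $\B^{(s)}/\B^{(s-1)}\simeq C_s^\vee\langle s\rangle$. So $Q\B^{(s)}$ is concentrated in weights at most $s$, and Proposition \ref{trunc} gives $\B^{(s)}=W_s\B$.

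3) Let $\mathbf S\subset\DT$ consist of the objects that are direct sums of objects $R(s)[t]$ on each $U\in J$. Let $\mathbf S_\gamma\subset\mathbf S$ be the subcategory in which only bidegrees $(t,s)\leq\gamma$ occur. Then $\mathbf S_\gamma\otimes\mathbf S_\delta\subset\mathbf S_{\gamma+\delta}$. Over $U$, the space of maps from $R(s)[t]$ to a sum of Tate objects of smaller bidegrees is contractible, by (\ref{canc}) and compactness. So the projection onto the summands of bidegree at most $\gamma$ is left adjoint to the inclusion. It commutes with pullback, and hence glues to a left adjoint $P\mapsto P_{\leq\gamma}$ of $\mathbf S_\gamma\subset\mathbf S$.

As in 1), Lemma \ref{coref} gives a multiplicative filtration $\gamma\mapsto\map(N_{\leq\gamma},R(*))$. The fiber of $N_{\leq\delta}\to N_{\leq\gamma}$ is locally the sum of the summands of $M(F)$ with bidegree in $(\gamma,\delta]$. Therefore the graded pieces are $\map(L_{t,s}(s)[t],R(*))$. The filtration is locally finite, since we can take for $S_{p,q}$ the set of bidegrees of $M(F)$ of weight at most $q$.
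\end{proof}

\begin{rem}
Under the hypotheses of \cite[Theorem 5.11]{Ta}, the $L_{t,s}$ are constant. The tower $(N_{\leq\gamma})$ is then the Postnikov system of \cite[Proposition 5.10]{Ta}, since both are locally given by the same projections. So part 3) removes collinearity from \cite[Theorem 6.13]{Ta}. The only change is that the columns are labelled by their bidegrees. This change is forced, because a non-collinear monoid of bidegrees has no additive injection into $\Z$.

Part 1) needs neither a splitting of $M(F)$ nor any finiteness. For example, let $P$ be a torsor over $k$ under a split connected reductive group $G$. The map from $P$ to its \v Cech simplicial scheme is locally trivial with fiber $G$, which is mixed Tate \cite{HK}. Here $\Pi(Y)$ is contractible, so the $C_s$ are constant.
\end{rem}

For an arbitrary fiber, we can also apply Section \ref{mod} inside $\DM(Y)$. For $P\in\DM(k)$, let $\nu_0P$ be the cone of $\uHom(R(1),P)(1)\to P$. This is the birational quotient of $P$ in the sense of \cite{HK}.

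\begin{thm}\label{bir}
Let $\pi$ be locally trivial with any fiber $F$. There are objects $\G^s\in\DM(Y)$, locally equivalent to the pullback of $\nu_0\uHom(M(F),R(s))$, and a multiplicative, strongly convergent spectral sequence, concentrated in $0\leq s\leq q$,
$$E_1^{p,q,s}=\Hom_{\DM(Y)}(R,\G^s(q-s)[p])\Longrightarrow H^{p,q}(X).$$
If $F$ is a smooth projective variety of dimension $d$, then $\G^s=0$ for $s>d$.
\end{thm}
\begin{proof}
Apply Corollary \ref{wmult} in $\D=\DM(Y)$ to the algebras $\A'_q=R(q)$ and $\B'_q=\uHom(N,R(q))$, and put $\G^s=Q_s\B'$. The spectral sequence follows as in Theorem \ref{main}. The $\A'$-module $1$ is the cone of $R(1)\langle1\rangle\to\A'$, so $\G^s$ is the cone of $\B'_{s-1}(1)\to\B'_s$.

By the projection formula, pullback along the smooth map $U\to\Spec k$ commutes with internal Hom. So the objects $\uHom(N|_U,R(q))$, for $U\in J$, are pulled back from $k$ and are compatible with all maps in $J$. They are therefore the restrictions of $\B'_q$. Over $k$, cancellation identifies $\B'_{s-1}$ with $\uHom(R(1),\B'_s)$, which gives the local description of $\G^s$. Finally, let $F$ be smooth projective and $s>d$. By Poincar\'e duality, $\uHom(M(F),R(s))\simeq M(F)(s-d)[-2d]$. This is a positive Tate twist of an effective motive, so $\nu_0$ kills it.
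\end{proof}

\section{Passing to cohomology sheaves}

We return to an arbitrary morphism $\pi$, and look for a spectral sequence that starts from the sheaves $\HH^{t,s}=\HH^{t,s}(\pi)$. For products to respect columns, the column of $\HH^{t,s}$ should be additive in $(t,s)$.

\begin{dfn}
Let $\lambda:\Z^2\to\Gamma$ be a homomorphism. A \emph{Serre spectral sequence of type $\lambda$} for $\pi$ is a multiplicative, strongly convergent spectral sequence with differentials $d_r:E_r^{p,q,\gamma}\to E_r^{p+1,q,\gamma-r}$ and
$$E_\epsilon^{p,q,\gamma}\cong\bigoplus_{\lambda(t,s)=\gamma}H^{p-t,q-s}(Y;\HH^{t,s})\Longrightarrow H^{p,q}(X),$$
where the isomorphism is one of rings. We say that $\lambda$ is \emph{realizable} if every morphism has such a spectral sequence, naturally in $\pi$. Naturality includes the identifications of the first page and of the abutment.
\end{dfn}

In this section, $\lambda$ is either the identity of $\Z^2_{\rm lex}$, or a map $\lambda(t,s)=at+bs$ to $\Z$ with $a>0$. We assume the following condition, which is empty in the first case.
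\begin{itemize}
\item[(V)] $H^{p,q}(U;G)=0$ for all smooth $U$ and all $R$-modules $G$, whenever $q\geq1$ and $\lambda(p-1,q)\leq0$.
\end{itemize}
Passing to stalks, we get $\HH^p(\A_q\otimes\G)=0$ for these $(p,q)$ and for every sheaf of $R$-modules $\G$ on $Y$.

\begin{lem}\label{key}
Fix $\gamma\in\Gamma$ and $s\geq0$. Let $P$ be an $\A$-module such that $\HH^t(Q_iP)=0$ whenever $i<s$ and $\lambda(t,i)<\gamma$. Then $\HH^t(P_s)\to\HH^t(Q_sP)$ is an isomorphism whenever $\lambda(t,s)\leq\gamma$.
\end{lem}
\begin{proof}
By Lemma \ref{weight}, it is enough to show that $\HH^j(\A_{s-i}\otimes Q_iP)=0$ for $i<s$ and $\lambda(j-1,s)\leq\gamma$. In the lexicographic case, we then have $(t,i)<\gamma$ for every $t$, so $Q_iP=0$.

In the other case $Q_iP$ is bounded below. It is therefore a filtered colimit of finite extensions of objects $\G[-t]$, with $\G$ a sheaf and $\lambda(t,i)\geq\gamma$. For these we have
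$$\lambda(j-t-1,s-i)=\lambda(j-1,s)-\lambda(t,i)\leq0,$$
so $\HH^{j-t}(\A_{s-i}\otimes\G)=0$ by (V).
\end{proof}

\begin{thm}\label{lambda}
Every $\lambda(t,s)=at+bs$ with $a>0$ that satisfies {\rm(V)} is realizable. Moreover, for any ring $R$, a morphism whose fiber complexes are bounded has a natural Serre spectral sequence of lexicographic type.
\end{thm}
\begin{proof}
\emph{The filtration.} Let $\M_\gamma$ be the category of modules $M$ with $\HH^t(Q_sM)=0$ whenever $\lambda(t,s)>\gamma$. It is $\M_\phi$ for $\phi(s)=\sup\{t:\lambda(t,s)\leq\gamma\}$, so its inclusion has a right adjoint $T_\gamma$ by Proposition \ref{trunc}. Since $Q$ is symmetric monoidal and $\D^{\leq m}\otimes\D^{\leq n}\subset\D^{\leq m+n}$, we have $\M_\gamma\otimes\M_\delta\subset\M_{\gamma+\delta}$. By Lemma \ref{coref}, $\gamma\mapsto T_\gamma\B$ is a multiplicative filtration. It is natural in $\pi$, as restriction functors are $t$-exact and commute with $Q$.

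Let $P$ be the cone of $T_\gamma\B\to\B$. By Proposition \ref{trunc}, $\HH^t(P_s)=0$ for $\lambda(t,s)\leq\gamma$. Lemma \ref{key} and induction on $s$ give $\HH^t(Q_sP)=0$ in the same range. Hence $Q_sT_\gamma\B=\tau^{\leq\phi(s)}\F^s(\pi)$. So, for $-\infty\leq\gamma<\delta\leq\infty$,
\begin{equation}\label{pieces}
\HH^t\big(Q_s(T_\delta\B/T_\gamma\B)\big)=
\begin{cases}\HH^{t,s}&\text{if }\gamma<\lambda(t,s)\leq\delta,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{The first page.} Put $P^\gamma=T_\gamma\B/T_{\gamma-\epsilon}\B$, and let $\lambda(t,s)=\gamma$. By (\ref{pieces}) and Lemma \ref{key}, the composite
$$\tau^{\leq t}P^\gamma_s\to P^\gamma_s\to Q_sP^\gamma=\HH^{t,s}[-t]$$
is an equivalence. The inverses of these equivalences define a natural map
\begin{equation}\label{split}
\bigoplus_{\lambda(t,s)=\gamma}\HH^{t,s}[-t]\langle s\rangle\longrightarrow P^\gamma.
\end{equation}
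It becomes an equivalence after applying $Q$, so it is an equivalence.

Let also $\lambda(t',s')=\gamma'$. The product $\tau^{\leq t}P^\gamma_s\otimes\tau^{\leq t'}P^{\gamma'}_{s'}\to P^{\gamma+\gamma'}_{s+s'}$ has its source in $\D^{\leq t+t'}$, so it factors uniquely through $\tau^{\leq t+t'}P^{\gamma+\gamma'}_{s+s'}$. Projecting to $Q_{s+s'}P^{\gamma+\gamma'}$ identifies this factorization with the product of $\HH^{*,*}$. Thus (\ref{split}) respects products. Applying $R\Gamma(Y,-)$ and Proposition \ref{ss}, we get a multiplicative spectral sequence with the required first page.

\emph{Convergence.} Fix $(p,q)$. In the lexicographic case, let $S_{p,q}$ be the finite set of the $(t,s)$ with $s\leq q$ and $\HH^{t,s}\neq0$. If $(\gamma,\delta]$ misses it, then $(T_\delta\B/T_\gamma\B)_q=0$ by (\ref{pieces}) and Lemma \ref{weight}.

In the other case, (V) provides $c\geq0$ such that $\A_j\otimes\D^{\geq0}\subset\D^{\geq-c}$ for all $j\leq q$, over any space. Since $\pi_*$ is left $t$-exact, $\B_j\in\D^{\geq-c}$. By Lemma \ref{weight} and induction on $s$, there is $t_0$ with $\F^s(\pi)\in\D^{\geq t_0}$ for all $s\leq q$. Put
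$$S_{p,q}=\{\lambda(t,s):0\leq s\leq q,\ t_0\leq t\leq p+c\}.$$
If $(\gamma,\delta]$ misses this set, then $Q_s(T_\delta\B/T_\gamma\B)\in\D^{>p+c}$ for $s\leq q$, by (\ref{pieces}). Hence $(T_\delta\B/T_\gamma\B)_q\in\D^{>p}$, and its cohomology on $Y$ vanishes in degree $p$. So the filtration is locally finite in both cases.
\end{proof}

By Theorem \ref{tate}, the lexicographic case applies to every locally trivial morphism whose fiber is mixed Tate with perfect slices. We now make condition (V) explicit.

\begin{cor}\label{suff}
Let $\lambda(t,s)=at+bs$ with $b>a>0$, for example $\lambda(t,s)=t+2s$.
\begin{enumerate}
\item[1)] If $mR=0$ for some $m\geq1$, then $\lambda$ is realizable.
\item[2)] Suppose that $H^{p,q}(U;\Q)=0$ for all smooth $U$ whenever $q\geq1$ and $\lambda(p-1,q)\leq0$. Then $\lambda$ is realizable for every ring $R$.
\end{enumerate}
\end{cor}
\begin{proof}
The inequalities $q\geq1$ and $\lambda(p-1,q)\leq0$ force $p<0$. For a prime $\ell$ invertible in $k$, we have $H^{p,q}(U;\Z/\ell)\cong H^p_{\text{\'et}}(U,\mu_\ell^{\otimes q})$ for $p\leq q$ \cite[Theorem 6.17]{V3}. For $\ell=\mathrm{char}\,k$, the complex $\Z/\ell(q)$ has cohomology sheaves only in degree $q$ \cite{GL}. By extensions and filtered colimits, $H^{p,q}(U;G)=0$ for $p<0$ and every torsion group $G$. This proves (V) in case 1).

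For any abelian group $G$, the kernel and cokernel of $G\to G\otimes\Q$ are torsion. Hence, for $p<0$, the group $H^{p,q}(U;G)$ injects into $H^{p,q}(U;G\otimes\Q)=H^{p,q}(U;\Q)\otimes G$. This proves (V) in case 2).
\end{proof}

\section{The role of Beilinson--Soul\'e vanishing}

The hypotheses of Corollary \ref{suff} cannot be weakened, whichever construction is used.

\begin{thm}\label{class}
Let $a,b\in\Z$ and $\lambda(t,s)=at+bs$.
\begin{enumerate}
\item[1)] For $R=\Z/m$, with $m\geq2$ invertible in $k$, the map $\lambda$ is realizable if and only if $b>a>0$.
\item[2)] For $R=\Z$, it is realizable if and only if $b>a>0$ and
$$H^{p,q}(U;\Q)=0\quad\text{for all smooth $U$, whenever $q\geq1$ and }a(p-1)+bq\leq0.$$
\end{enumerate}
\end{thm}
\begin{proof}
Sufficiency is Corollary \ref{suff}. Suppose that $\lambda$ is realizable. We test the spectral sequence on three morphisms, whose fiber sheaves are computed by Proposition \ref{rules}. Products will not be used.

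\emph{Step 1: $a>0$.} Take the Hopf map $S^3\to S^2$ of constant sheaves. It is locally trivial with fiber $S^1$, so its only non-zero fiber sheaves are $\HH^{0,0}=R$ and $\HH^{1,0}$. The subgroup $H^{2,0}(S^2)=R$ of the column $0$ comes from the spectral sequence of the identity of $S^2$, which has a single column. So it consists of permanent cycles. Since $H^{2,0}(S^3)=0$, it is hit by a differential from a positive column. The only candidate is the column $a$.

\emph{Step 2: $b>a$.} Choose a prime $\ell$, invertible in $k$, with $R/\ell=\Z/\ell$. Let $Z=S^1\cup_\ell e^2$ be the Moore space, and fix a primitive $\ell$th root of unity $\zeta\in\bar k$. Let $k'\subset\bar k$ be a finite extension of $k(\zeta)$. Over $Y=\Spec k'$, the root $\zeta$ defines a map
$$Z\to B(\Z/\ell)\to B\Gm.$$
Let $X\to Y$ be its cone. Since $M(B\Gm)=\bigoplus_{s\geq0} R(s)[2s]$, we find $\F^0=C^*(\Sigma Z;R)$ and $\F^1=R[-2]$. So the fiber sheaves of weight at most $1$ are constant, and vanish outside the bidegrees $(0,0)$, $(2,0)$, $(3,0)$ and $(2,1)$. Moreover, $\HH^{3,0}=\Z/\ell$.

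Take the colimit over $k'$ of the weight $1$ parts of these spectral sequences. Its columns are among $0$, $2a$, $3a$ and $2a+b$, and it converges to $H^{*,1}(X_{\bar k})$. The group $E_1^{3,1,3a}$ contains $H^{0,1}(\bar k;\Z/\ell)=\mu_\ell$. All groups $E_1^{4,1,*}$ vanish, because $H^{1,1}(\bar k;\Z/\ell)=0$ and a field has no motivic cohomology in degrees greater than the weight. So $\mu_\ell$ consists of permanent cycles.

To compute the abutment, use $\Z(1)=\Gm[-1]$. The map
$$\Z=H^1(B\Gm,\Gm)\to H^1(Z,\bar k^*)=\mu_\ell$$
sends the generator to $\zeta$, so it is onto. The groups $H^2(Z,\bar k^*)$, $H^2(B\Gm,\Gm)$ and $H^3(B\Gm,\Gm)$ are zero. The long exact sequence of the cone gives $H^{3,1}(X_{\bar k};\Z)=H^{4,1}(X_{\bar k};\Z)=0$, and hence $H^{3,1}(X_{\bar k};R)=0$. Therefore $\mu_\ell$ is hit by a differential from a column greater than $3a$. As $a>0$, this forces $2a+b>3a$.

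\emph{Step 3: the vanishing for $R=\Z$.} Suppose that $H^{p,q}(U;\Q)\neq0$, with $q\geq1$ and $\lambda(p-1,q)\leq0$. Then $p<0$, so $n=2q-p\geq3$. Let $L$ be an $\mathbb A^1$-local model of $BGL$. Its motive is a sum of objects $\Z(s)[2s]$, finitely many in each weight and one in weight zero.

We use two facts about algebraic $K$-theory. First, $K_n(U)$ is the group of pointed homotopy classes of maps $S^n\wedge U_+\to L$ \cite[Section 4.3]{MV}. Second, the Chern character is an isomorphism $K_n(U)\otimes\Q\to\bigoplus_jH^{2j-n,j}(U;\Q)$ \cite[Sections 5.3 and 6.2]{Ri}. Products vanish on a suspension, so there the Chern class $c_q$ equals $\pm(q-1)!\,\mathrm{ch}_q$. It follows that there is a map
$$f:U\times S^n\to U\times L$$
over $U$ such that $f^*c_q$ is not pulled back from $U$. Let $X$ be the pushout of $f$ and the projection $U\times S^n\to U$, and let $i:U\times L\to X$ be the canonical map. Then $c_q$ is not in the image of $i^*$.

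Compare the spectral sequences of $X\to U$ and $U\times L\to U$. On fiber complexes, the fiber of $i^*$ is $\Z[-n-1]$ placed in weight zero. So $i^*$ is an isomorphism on all fiber sheaves, except that $X$ has the additional sheaf $\HH^{n+1,0}=\Z$. In particular, $i^*$ is onto on $E_1$. For $0\leq s\leq q$ we have
$$\lambda(2s,s)\leq\lambda(2q,q)=\lambda(n+1,0)+\lambda(p-1,q)\leq\lambda(n+1,0).$$
Thus, in weight $q$, no non-zero column lies above that of $\HH^{n+1,0}$, and no differential can land in that column. In bidegree $(2q+1,q)$, the other columns are sums of groups $H^{2j+1,j}(U)$, which vanish because $U$ is smooth.

Therefore, in both spectral sequences, all classes of bidegree $(2q,q)$ are permanent cycles. So $i^*$ is onto on $E_\infty^{2q,q,*}$. Since the filtrations are finite, $i^*$ is onto on $H^{2q,q}$. This is a contradiction.
\end{proof}

\begin{cor}
With integral coefficients, some $\lambda:\Z^2\to\Z$ is realizable if and only if there is a constant $c\geq 0$ such that $H^{p,q}(U;\Q)=0$ for all smooth $U$, all $q\geq1$ and all $p<-cq$.
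\end{cor}
\begin{proof}
Given $\lambda$, take $c=b/a$. Given $c$, take $a=1$ and an integer $b>c+1$.
\end{proof}

\begin{rem}
The obstruction is already present for the fibers allowed in \cite{Ta}. Let $b>a>0$, and assume that natural spectral sequences of type $\lambda$ exist only for products whose fiber has a motive as in part 3) of Proposition \ref{rules}. Take $f$ as in Step 3, and suppose that $\lambda(p,q)<0$. The class $f^*c_q$ has filtration at most $\lambda(2q,q)<\lambda(n,0)$. So it lies in filtration $0$ and is pulled back from $U$, contrary to the choice of $f$. Hence $H^{p,q}(U;\Q)=0$ for $q\geq1$ and $ap+bq<0$.
\end{rem}

\section{Higher differentials for $BPGL_n$ and Severi--Brauer varieties}

In this section $k$ has characteristic zero, $\ell$ is an odd prime and $R=\Z/\ell$. We denote by $\mathrm P^i$ the reduced power operations of \cite{V1} and by $\beta$ the Bockstein, and we abbreviate $(e)[2e]$ to $\{e\}$.

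Let $Y$ be a smooth simplicial scheme with $\Pi(Y)$ contractible. Let $\pi:X\to Y$ be locally trivial with mixed Tate fiber, and suppose that the counit $N\to R$ induces $N_{\leq0}\simeq R$. We use the spectral sequence of part 1) of Theorem \ref{tate}, whose column $0$ is then $H^{**}(Y)$.

We say that $x\in E_1^{p,q,s}$, with $s\geq1$, \emph{transgresses} to $y\in H^{p+1,q}(Y)$ if $x$ survives to $E_s$ and $d_sx$ is represented by $y$. Equivalently, there is a map $w:(N_{>0})_{\leq s}\to R(q)[p]$ that restricts to $x$ on the top slice and has boundary $y$ in the triangle $(N_{>0})_{\leq s}\to N_{\leq s}\to R$.

We need the following results of Voevodsky \cite[Lemma 3.1 and Theorem 3.8]{V3}. Let $e\geq1$, let $M$ be the fiber of a map $y:R\to R\{e\}[1]$ over $Y$, and let $S^i$ be the $i$th symmetric power of $M$. For $1\leq i<\ell$ there are triangles
$$S^{i-1}\{e\}\to S^i\to R\xrightarrow{\sigma_i}S^{i-1}\{e\}[1],\qquad R\{ie\}\to S^i\to S^{i-1}\xrightarrow{\rho_i}R\{ie\}[1],$$
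and the composite $\rho_{\ell-1}\{e\}[1]\circ\sigma_{\ell-1}$ equals $\beta\mathrm P^ey$ up to a unit of $\Z/\ell$.

\begin{thm}\label{kudo}
Let $e\geq1$, and suppose that $x\in E_1^{2e,e,e}$ transgresses to $y$. Then $x^\ell$ transgresses to $\mathrm P^ey$, and $x^{\ell-1}y$ transgresses to $u\beta\mathrm P^ey$ for some $u\in(\Z/\ell)^*$.
\end{thm}
\begin{proof}
Choose $w:N_{>0}\to R\{e\}$ exhibiting the transgression. The cohomology of $N_{>0}$ is the shifted reduced cohomology of the cone of $\pi$. So $\mathrm P^e$ acts on it, compatibly with the long exact sequence, and $\mathrm P^ew$ has boundary $\mathrm P^ey$. Its restriction to the slice of weight $\ell e$ lies in $\Hom(C_{\ell e},R[2\ell e])$. Since $\Pi(Y)$ is contractible, this restriction can be computed over a single $U\in J$. There $y=0$, because $H^{2e+1,e}(U)=0$. So $w$ comes from a class $\tilde x\in H^{2e,e}(X_U)$, and $\mathrm P^ew$ comes from $\mathrm P^e\tilde x=\tilde x^\ell$ \cite[Lemma 9.8]{V1}. By multiplicativity, this class restricts to $x^\ell$. This proves the first assertion.

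For the second, push out the triangle $N_{>0}\to N\to R$ along $w$. This gives a map $N\to M$ over $R$, with $M$ as above, which is $x$ on the slice of weight $e$. Put $m=(\ell-1)e$. The composite
$$g:N\to N^{\otimes(\ell-1)}\to M^{\otimes(\ell-1)}\to S^{\ell-1}$$
is the identity on the slice of weight $0$. Up to a unit, it is $x^{\ell-1}$ on the slice of weight $m$, which is the top slice of $S^{\ell-1}$.

Consider the class $w'=\rho_{\ell-1}\{e\}$ on $(S^{\ell-1})_{>0}=S^{\ell-2}\{e\}$. Its boundary is a unit multiple of $\beta\mathrm P^ey$. By the second triangle, its restriction to the top slice is, up to a unit and a twist, the class of the extension formed by the two top slices of $S^{\ell-1}$. Iterating the first triangle identifies this extension with $M\{m-e\}$. So the restriction is a unit multiple of $y$. Pulling $w'$ back along $g$ exhibits the required transgression of $x^{\ell-1}y$.
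\end{proof}

Now let $\pi$ be either the map $BGL_n\to BPGL_n$ of Nisnevich classifying spaces, or the map from the Severi--Brauer variety $\seb(A)$ of a central simple algebra of degree $n$ to its \v Cech simplicial scheme. These maps are locally trivial, with fibers $B\Gm$ and $\mathbb P^{n-1}$, and their bases are termwise connected. So the first page is $H^{**}(Y)[c]$ or $H^{**}(Y)[c]/(c^n)$, with $c\in E_1^{2,1,1}$. The class $x_0=d_1c$ is the reduction modulo $\ell$ of the canonical class in $H^{3,1}(BPGL_n;\Z)$ or of the Brauer class of $A$ \cite[Sections 7 and 8]{Ta}. Define $x_{i+1}=\mathrm P^{\ell^i}x_i$.

\begin{cor}\label{pgl}
In both spectral sequences, for all $i\geq0$ and $j\geq1$, the classes below survive to the indicated pages, and
$$d_{\ell^i}\big(c^{j\ell^i}\big)=j\,c^{(j-1)\ell^i}x_i,\qquad d_{\ell^i(\ell-1)}\big(c^{\ell^i(\ell-1)}x_i\big)=u_i\,\beta x_{i+1}$$
for some $u_i\in(\Z/\ell)^*$.
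\end{cor}
\begin{proof}
By Theorem \ref{kudo} and induction, $c^{\ell^i}$ transgresses to $x_i$. The first formula then follows from the Leibniz rule. The second is Theorem \ref{kudo} for $x=c^{\ell^i}$.
\end{proof}

For $BPGL_n$ with $\ell$ dividing $n$, the classes $x_{i+1}$ and $\beta x_{i+1}$ are the class $z_{\ell,i}$ and the reduction of the class $y_{\ell,i}$ of \cite[Section 9]{Ta}. So the torsion classes found there represent the values of these differentials. For the corresponding topological spectral sequence, see Gu \cite{Gu}.

\end{document}
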